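# Upscaling nonlinear adsorption with unequal drifts: error estimates uniform in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We homogenize a bulk–surface model of convection, diffusion and nonlinear adsorption in a periodic porous medium under strong convection. Allaire and Hutridurga treated the Langmuir isotherm when the mean velocities in the fluid and on the pore walls coincide. We remove this assumption and allow any smooth increasing Lipschitz isotherm. The effective model is a viscous conservation law whose drift and dispersion depend on the concentration. For compactly supported data of bounded variation, its $L^1$ error is at most $C_\theta\,\varepsilon^{-\theta}(\varepsilon+\sqrt{\lambda\varepsilon})$ for every $\theta>0$, where $\lambda$ is the difference between the two drifts. The bound holds for all times after an initial layer. For the Langmuir isotherm with $\lambda>0$, we also identify an $\varepsilon$-independent limit profile.

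## 1. Introduction and setting of the problem

A solute that is carried through a porous medium and adsorbed on its walls travels at a weighted mean of two velocities, one in the fluid and one on the walls. For a linear isotherm the weights are constant, and homogenization gives a diffusion equation in a moving frame [2, 4]. For a nonlinear isotherm the weights depend on the concentration. Allaire and Hutridurga [3] homogenized the Langmuir model when the two velocities have the same mean, and left the other case open. As they observe, their assumption rules out any net flow through a medium of isolated obstacles.

Other results on large nonlinear convection at the diffusive time scale also rely on a single moving frame [20, 22]. In [22], for instance, the nonlinear part of the flux has zero cell average. For scalar equations with periodic flux, Dalibard studied the hyperbolic time scale [12] and the long time behaviour of a fixed integrable perturbation [13]. Effective equations for adsorption in a tube are derived by asymptotic expansions in [14]. We know of no earlier convergence theorem for the present nonlinear model with unequal drifts.

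We use the setting of [3]. Let $d\in\{2,3\}$, and let the unit torus be divided into a fluid part $Y^0$ and a solid part $\Sigma^0$. The periodic fluid domain $\Omega\subset\mathbb R^d$ is smooth and connected, with exterior normal $n$, and $\Omega_\varepsilon=\varepsilon\Omega$. The superscript $s$ marks surface quantities and tangential operators. The periodic velocities $b,b^s$ are bounded, divergence free and tangent to $\partial\Omega$. The periodic matrices $D,D^s$ are bounded, symmetric and uniformly coercive. With $b_\varepsilon=b(x/\varepsilon)$, and likewise for the other coefficients, the concentrations solve

$$
\begin{cases}
\partial_tu_\varepsilon+\varepsilon^{-1}b_\varepsilon\cdot\nabla u_\varepsilon-\operatorname{div}(D_\varepsilon\nabla u_\varepsilon)=0&\text{in }\Omega_\varepsilon,\\
\partial_tv_\varepsilon+\varepsilon^{-1}b^s_\varepsilon\cdot\nabla^s v_\varepsilon-\operatorname{div}^s(D^s_\varepsilon\nabla^s v_\varepsilon)=\kappa\varepsilon^{-2}(f(u_\varepsilon)-v_\varepsilon)&\text{on }\partial\Omega_\varepsilon,\\
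-D_\varepsilon\nabla u_\varepsilon\cdot n=\kappa\varepsilon^{-1}(f(u_\varepsilon)-v_\varepsilon)&\text{on }\partial\Omega_\varepsilon,
\end{cases}\tag{1.1}
$$

with $\kappa>0$. The initial values are the restriction of $u^{in}\ge0$ and the trace, from the fluid side, of $v^{in}\ge0$. We assume that

$$f\in C^\infty([0,\infty)),\qquad f(0)=0,\qquad f'>0,\qquad \sup f'<\infty,$$

and extend $f$ to a smooth increasing Lipschitz function on $\mathbb R$. The Langmuir isotherm $f(u)=\alpha u/(1+\beta u)$ is an example.

Let $\bar b$ and $\bar b^s$ be the mean values of $b$ over $Y^0$ and of $b^s$ over $\partial\Sigma^0$. Set

$$\lambda=|\bar b-\bar b^s|,\qquad \vartheta(u)=|Y^0|u+|\partial\Sigma^0|f(u),\qquad b^*(u)=\frac{|Y^0|\bar b+|\partial\Sigma^0|f'(u)\bar b^s}{\vartheta'(u)}.$$

The assumption of [3] is $\lambda=0$. For arbitrary $\lambda$, the effective problem on $\mathbb R^d$ is

$$
\begin{cases}
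\partial_t\vartheta(\bar u_\varepsilon)+\varepsilon^{-1}\operatorname{div}\big(|Y^0|\bar b\,\bar u_\varepsilon+|\partial\Sigma^0|\bar b^sf(\bar u_\varepsilon)\big)=\operatorname{div}\big(A^*(\bar u_\varepsilon)\nabla\bar u_\varepsilon\big),\\
\vartheta(\bar u_\varepsilon)|_{t=0}=z^{in}:=|Y^0|u^{in}+|\partial\Sigma^0|v^{in}.
\end{cases}\tag{1.2}
$$

The symmetric dispersion tensor is

$$
\begin{aligned}
A^*_{ij}(u)={}&\int_{Y^0}D(e_i+\nabla\chi_i)\cdot(e_j+\nabla\chi_j)+\kappa f'(u)\int_{\partial\Sigma^0}(\chi_i-\omega_i)(\chi_j-\omega_j)\\
&+f'(u)\int_{\partial\Sigma^0}D^s\nabla^s(y_i+\omega_i)\cdot\nabla^s(y_j+\omega_j),
\end{aligned}\tag{1.3}
$$

where the periodic functions $\chi_j,\omega_j$ solve

$$
\begin{cases}
b\cdot(e_j+\nabla\chi_j)-\operatorname{div}(D(e_j+\nabla\chi_j))=b_j^*(u)&\text{in }Y^0,\\
-D(e_j+\nabla\chi_j)\cdot n=\kappa f'(u)(\chi_j-\omega_j)&\text{on }\partial\Sigma^0,\\
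b^s\cdot\nabla^s(y_j+\omega_j)-\operatorname{div}^s(D^s\nabla^s(y_j+\omega_j))=b_j^*(u)+\kappa(\chi_j-\omega_j)&\text{on }\partial\Sigma^0.
\end{cases}\tag{1.4}
$$

This is the cell problem of the linear theory [2], for the isotherm linearized at $u$.

Our main result (Theorem 4.1) concerns the error

$$\mathcal E_\varepsilon(t)=\|u_\varepsilon(t)-\bar u_\varepsilon(t)\|_{L^1(\Omega_\varepsilon)}+\varepsilon\|v_\varepsilon(t)-f(\bar u_\varepsilon(t))\|_{L^1(\partial\Omega_\varepsilon)}.$$

For bounded, compactly supported $BV$ data and every $\theta>0$, we prove

$$\sup_{t\ge\varepsilon^2|\log\varepsilon|^2}\mathcal E_\varepsilon(t)\le C\varepsilon^{-\theta}\big(\varepsilon+\sqrt{\lambda\varepsilon}\big).$$

The data need not be well prepared. If $\lambda=0$, then $\bar u_\varepsilon(t,x)=u_0(t,x-b^*t/\varepsilon)$, where $u_0$ is the limit found in [3]. Even in that case the rate and the uniformity in time go beyond [3].

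If $\lambda>0$, solutions of (1.2) can form shocks as thin as the pores, and there the usual two-scale expansion has a large residual. We therefore compare the solution with a monotone family of approximate solutions, indexed by an extra variable in which the family diffuses. The dissipation produced by this extra diffusion absorbs the residual. The argument is related to the $L^1$ estimates of Kuznetsov [17] and Cockburn–Gripenberg [10], to Brenier's use of monotone families [7], and to the weighted estimates of Evans' adjoint method [16].

Section 2 contains the a priori estimates. Section 3 constructs the monotone family and proves the comparison estimate. Section 4 proves the main theorem. Section 5 finds the limit profile for the Langmuir isotherm when $\lambda>0$, and shows that the conclusion of [3] then fails.

## 2. Contraction and a priori estimates

Until Section 5 we use the pore scale variables $\tau=t/\varepsilon^2$ and $y=x/\varepsilon$. Constants may depend on the geometry, on $f,\kappa,\theta$, on the bounds and coercivity constants of the coefficients, and on the size of the data. They do not depend on $\varepsilon$, $\lambda$ or time.

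Put $S=\partial\Omega$. We regard a pair $\Phi=(\phi,\psi)$ as a function on the disjoint union $\mathcal M=\Omega\sqcup S$, equipped with volume and surface measure. We write

$$\nabla\Phi=(\nabla\phi,\nabla^s\psi),\qquad [\Phi]=\phi-\psi\ \text{ on }S,\qquad \|\Phi\|=\|\Phi\|_{L^1(\mathcal M)}.$$

Products are taken componentwise. The letters $b,D$ now denote the pairs of coefficients, with $D^s$ restricted to tangent vectors. The integral over one cell $\mathcal Y=Y^0\sqcup\partial\Sigma^0$ is $\langle\cdot\rangle$. A function $h$ on $\mathbb R^d$ is identified with its restriction and trace, so that

$$\|h\|\le C\big(\|h\|_{L^1(\mathbb R^d)}+\mathrm{TV}(h)\big).\tag{2.1}$$

With $U=(u,v)$, the weak form of (1.1) is

$$\int_{\mathcal M}\partial_\tau U\,\Phi+a(U,\Phi)=0,\qquad a(U,\Phi)=\int_{\mathcal M}(D\nabla U-bU)\cdot\nabla\Phi+\kappa\int_S(f(u)-v)[\Phi].$$

Since $f$ is Lipschitz, this problem is well posed in $L^2$. Let $\mathcal S_\tau$ be its solution operator, and let $\operatorname{sgn}_\nu$ be a smooth, odd, nondecreasing approximation of the sign function, equal to it outside $(-\nu,\nu)$.

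**Lemma 2.1.** *The operator $\mathcal S_\tau$ preserves order and is a contraction for $\|\cdot\|$. The difference $W$ of two solutions satisfies, for $m\in\mathbb Z^d$,*

$$\int_{\mathcal M}e^{\pm|y-m|}W(\tau)^2+\int_0^\tau\!\!\int_{\mathcal M}e^{\pm|y-m|}|\nabla W|^2\le Ce^{C\tau}\int_{\mathcal M}e^{\pm|y-m|}W(0)^2.\tag{2.2}$$

*Proof.* For (2.2), test with $e^{\pm|y-m|}W$ and estimate the exchange term by the trace inequality. It follows that solutions with Gaussian decay at $\tau=0$ are integrable, together with their gradients and traces.

For two such solutions, test with $\operatorname{sgn}_\nu W$. The convective term vanishes and the diffusive term is nonnegative. The exchange term has a nonnegative limit as $\nu\to0$, because $f$ is increasing. This proves contraction, and the test function $(\operatorname{sgn}_\nu W)^+$ gives comparison. General data follow by density. ∎

For $z=\vartheta(u)\ge0$, define

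$$E(z)=(u,f(u)),\qquad F(z)=\langle bE(z)\rangle,\qquad A(z)=A^*(u)/\vartheta'(u).$$

Then $\langle E(z)\rangle=z$ and $F'(z)=b^*(u)$. On bounded intervals, both components of $E'$ lie between positive constants. Moreover,

$$F(z)=\bar b\,z+|\partial\Sigma^0|f(u)(\bar b^s-\bar b),\tag{2.3}$$

so $|F^{(j)}|\le C_j\lambda$ for $j\ge2$. For $z=\vartheta(\bar u_\varepsilon)$, problem (1.2) becomes

$$\partial_\tau z+\operatorname{div}F(z)=\operatorname{div}(A(z)\nabla z),\qquad z(0,y)=z^{in}(\varepsilon y).\tag{2.4}$$

**Lemma 2.2.** *Problem (1.4) has a unique solution $\Theta_j=(\chi_j,\omega_j)$ with $\langle E'\Theta_j\rangle=0$. It is smooth in $z$. For $z$ in a bounded interval and each $i\ge0$,*

$$|\partial_z^i\Theta_j|\le C_i,\qquad \big\langle|\nabla\partial_z^i\Theta_j|\,|\Psi|\big\rangle\le C_i\|\Psi\|_{W^{1,1}(\mathcal Y)}\quad\text{for all }\Psi.\tag{2.5}$$

*The matrix $A$ is smooth, locally uniformly coercive, and equal to the symmetric part of*

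$$\tilde A_{ij}=\big\langle E'\big(D(e_j+\nabla\Theta_j)-b\Theta_j\big)\cdot e_i\big\rangle .$$

*Proof.* The weak form of (1.4) is

$$\big\langle E'(b_j-F_j')\Psi\big\rangle+\big\langle E'\big(D(e_j+\nabla\Theta_j)-b\Theta_j\big)\cdot\nabla\Psi\big\rangle+\frac{\kappa f'}{\vartheta'}\int_{\partial\Sigma^0}[\Theta_j][\Psi]=0.\tag{2.6}$$

The bilinear form is coercive modulo constants, and $\langle E'(b-F')\rangle=0$. The Lax–Milgram lemma gives a solution, smooth in $z$ with values in $H^1$.

Since $d\le3$, both $\omega_j$ and the trace of $\chi_j$ belong to $L^4(\partial\Sigma^0)$. Stampacchia's estimate, applied separately to the bulk and surface equations, shows that both functions are bounded. Caccioppoli's inequality then gives

$$\int_{B_r\cap\Omega}|\nabla\chi_j|^2\le Cr^{d-2},\qquad\text{hence}\qquad\int_{B_r\cap\Omega}|\nabla\chi_j|\le Cr^{d-1}\quad(r\le1).$$

By [21], a measure with $\mu(B_r)\le Cr^{d-1}$ for all balls satisfies $\int|\phi|\,d\mu\le C\|\phi\|_{W^{1,1}}$. This proves the bulk part of (2.5) for $i=0$. The surface part follows from $W^{1,1}\subset L^2$ in dimension at most two. The $z$-derivatives solve the same equations with bounded additional sources, so induction gives (2.5) for all $i$.

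For $p\in\mathbb R^d$, multiply (2.6) by $p_j$, sum over $j$, and take $\Psi=p\cdot\Theta$. The normalization of $\Theta$ gives $\tilde Ap\cdot p=Ap\cdot p$. Finally,

$$A^*p\cdot p\ge c\min_{\chi\ \mathrm{periodic}}\int_{Y^0}|p+\nabla\chi|^2\ge c|p|^2,$$

because $\Omega$ is connected. ∎

We use the following classical facts [6, 18]. Equation (2.4) preserves order and is an $L^1$ contraction. It does not increase the supremum or the total variation, and compactly supported data give solutions with Gaussian decay. Also,

$$\|z(\tau)-z(0)\|_{L^1}\le C(\tau+\sqrt\tau)\,\mathrm{TV}(z(0)).$$

Next, consider a bounded solution of an equation of this type, with $F'$ and $A$ bounded in $C^k$ and $A$ uniformly coercive. It has any prescribed number of interior derivatives bounded, provided $k$ is large enough. The associated linear equations then have smooth coefficients. On backward parabolic cylinders $Q_r$, $r\le1$, their solutions satisfy

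$$\sup_{Q_{r/2}}|\partial^\alpha P|\le \frac{C}{r^{|\alpha|}\,|Q_r|}\int_{Q_r}|P|,\tag{2.7}$$

where time derivatives count twice. Their nonnegative solutions satisfy the parabolic Harnack inequality.

For a solution with values in $[0,\delta]$, we measure the strength of the nonlinear convection by a number $V$ such that

$$\delta^{j-1}\sup_{[0,\delta]}|F^{(j)}|\le V,\qquad 2\le j\le k.\tag{2.8}$$

In the next two lemmas, $u^{in}$ and $v^{in}$ are bounded, compactly supported and in $BV$. The first lemma needs no convexity of $F$, and is close in spirit to Marconi's length estimate [19].

**Lemma 2.3.** *Fix a sufficiently large $k$. For $T\ge1$, the solution of (2.4) satisfies (2.8) with*

$$\delta=\|z(T/2)\|_\infty,\qquad V=V_T:=T^{-1/2}+C\min\{1,(\lambda/\varepsilon T)^{1/2}\}.$$

*Moreover, $\varepsilon^d\,\mathrm{TV}(z(T))\le C\min\{\varepsilon,V_T\}$.*

*Proof.* Fix a coordinate $y_i$. By comparison, $z\le h$, where $h(\tau,y_i)$ is the planar solution with data $Ce^{-\varepsilon^2y_i^2}$. Its one-dimensional mass is $M\le C/\varepsilon$. The derivative $\partial_ih$ solves a linear parabolic equation and has one zero initially. By the Sturm theorem [5], it has exactly one zero at every later time.

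Fix $\tau>0$ and $0<p<\max h(\tau)$. For $\tau'\le\tau$, the set $\{h(\tau')>p\}$ is an interval $(y_-,y_+)$. Define

$$H_\pm(\tau',p)=\int_{-\infty}^{y_\pm}h\,dy_i-p\,y_\pm .$$

Since $\partial_pH_\pm=-y_\pm$, the function $H_+$ is convex in $p$ and $H_-$ is concave. Also $0\le H_+-H_-\le M$, and

$$\partial_{\tau'}H_\pm=-F_i(p)+A_{ii}(p)\,\partial_ih(\tau',y_\pm).$$

The signs of $\partial_ih$ at the two endpoints give

$$H_-(0,p)\le H_-(\tau,p)+\tau F_i(p)\le H_+(\tau,p)+\tau F_i(p)\le H_+(0,p).$$

At each of the times $0$ and $\tau$, an affine function of $p$ separates $H_-$ from $H_+$. Hence $F_i$ is within $M/\tau$ of an affine function on $[0,\|z(\tau)\|_\infty]$.

If $\lambda=0$, (2.8) is immediate. Otherwise take $\tau=T/2$, subtract this affine function from $F_i$, and divide by $\lambda$. The resulting function $G$ satisfies $|G|\le\mathfrak d:=C/(\lambda\varepsilon T)$ on $[0,\delta]$, and $|G^{(j)}|\le C$ for $2\le j\le2k$. For $\mathfrak d\le1$, the Landau–Kolmogorov inequality gives

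$$|G^{(j)}|\le C(\mathfrak d\,\delta^{-j}+\mathfrak d^{1-j/(2k)}).$$

Thus, for $2\le j\le k$,

$$\delta^{j-1}|G^{(j)}|\le C\min\{\delta,\ \mathfrak d/\delta+\mathfrak d^{1/2}\}\le C\mathfrak d^{1/2}.$$

This bound is trivial for $\mathfrak d>1$. It proves (2.8).

Now pass to the frame moving with velocity $F'(0)$, and take $V^{-2}$, $V^{-1}$ and $\delta$ as units of time, length and amplitude. By (2.8), the rescaled nonlinearities have bounded derivatives. Applying (2.7) to $z$ itself and integrating in $y$ gives $\mathrm{TV}(z(T))\le CV\|z(0)\|_{L^1}\le CV\varepsilon^{-d}$. The other bound follows from $\mathrm{TV}(z(0))\le C\varepsilon^{1-d}$. ∎

**Lemma 2.4.** *Let $U^{in}$ be the initial pair at the pore scale, and let $T_1=|\log\varepsilon|^2$. For small $\varepsilon$,*

$$\varepsilon^d\,\|\mathcal S_{T_1}U^{in}-E(z(T_1))\|\le C\varepsilon|\log\varepsilon|^{4d+4}.$$

*Proof.* First consider a periodic solution $P=(u,v)$ starting from a constant pair $\bar U$ in a bounded set of nonnegative pairs. It is bounded uniformly in time. If $f$ is unbounded, this follows by comparison with a constant equilibrium. If $f$ is bounded, then $v$ is bounded by the maximum principle. In that case $u$ has bounded boundary flux and bounded mass, and Moser's local estimate bounds it.

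Write $E(\langle\bar U\rangle)=(u_\infty,f(u_\infty))$ and set

$$\mathcal H=\int_{Y^0}\int_{u_\infty}^{u}(f(p)-f(u_\infty))\,dp+\frac12\int_{\partial\Sigma^0}(v-f(u_\infty))^2 .$$

The energy identity gives

$$-\mathcal H'\ge c\|\nabla f(u)\|_{L^2(Y^0)}^2+\kappa\|f(u)-v\|_{L^2(\partial\Sigma^0)}^2.$$

By the Poincaré and trace inequalities, the right side controls $\|P-E(z')\|_{L^2}^2$ for some constant $z'$. Conservation of mass gives $|z'-\langle\bar U\rangle|\le C\|P-E(z')\|_{L^2}$. Therefore $\mathcal H\le-C\mathcal H'$, and $P$ converges exponentially to $E(\langle\bar U\rangle)$.

Put $L=T_1^2$. Let $\mu$ be the sum of the total variation measures of the two rescaled data, so that $\mu(\mathbb R^d)\le C\varepsilon^{1-d}$. For $m\in\mathbb Z^d$, replace the data on $B_L(m)$ by their mean values $\bar U_m$ over $B_{2L}(m)$. By the Poincaré and trace inequalities, this changes them by at most $CL\mu(B_{2L}(m))$ in $L^1(\mathcal M)$.

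By (2.2), on the cell $\mathcal Y+m$ the modified solution at time $T_1$ is within $Ce^{CT_1-cL}$ of the periodic solution starting from $\bar U_m$. Contraction and the first part of the proof now give

$$\|\mathcal S_{T_1}U^{in}-E(z(0))\|_{L^1(\mathcal Y+m)}\le CL\mu(B_{2L}(m))+Ce^{-cT_1}.$$

Sum over the $O(\varepsilon^{-d})$ cells within distance $2L$ of the support. On the other cells, (2.2) compares the solution with zero, and their total contribution is at most $C\varepsilon^{-d}e^{CT_1-cL}$. The full sum is at most $CL^{d+1}\varepsilon^{1-d}$. Finally, (2.1) gives $\|E(z(T_1))-E(z(0))\|\le CT_1\varepsilon^{1-d}$. ∎

## 3. Comparison with a monotone family

This section proves the following estimate on one time interval.

**Proposition 3.1.** *Fix $0<\theta\le1/20$. There are $k$, $T_0$ and $C$ with the following property. Let $z$ solve the equation in (2.4) with $BV$ data $z_0$ that have Gaussian decay and satisfy $0\le z_0\le\delta$. Suppose that $T\ge T_0$ and that (2.8) holds with $V\ge T^{-1/2}$. Then*

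$$\|\mathcal S_{\tau-T}E(z(T))-E(z(\tau))\|\le CT^{5\theta}V\sqrt T\;\mathrm{TV}(z_0),\qquad T\le\tau\le3T.$$

*Here $\delta$ and $V$ range over fixed bounded sets.*

We may assume $J:=\mathrm{TV}(z_0)>0$. Set

$$N=T^\theta,\qquad\Lambda=N^4V,\qquad\eta=N^5V,\qquad r=\eta\sqrt T\ge1,\qquad q=\frac{NV}{\sqrt{1+\Lambda}}.$$

We shall use

$$q\le C/N,\qquad q/\eta\le1/N,\qquad\Lambda/\eta=1/N.\tag{3.1}$$

Taking $T_0$ large makes $N$ as large as needed.

Let $\mathcal K_R(y)=cR^{-d}\exp(-\sqrt{1+|y|^2/R^2})$ have integral one. It satisfies $|\nabla\mathcal K_R|\le\mathcal K_R/R$ and $|\nabla^2\mathcal K_R|\le C\mathcal K_R/R^2$. Put

$$g=\mathcal K_r*|\nabla z_0|,\qquad\tilde g=\mathcal K_{T^2}*g.$$

Both functions are positive and have integral $J$.

We introduce an extra variable $\xi\in\mathbb R$, with the probability weight

$$\varpi(\xi)=cT^{-1/2}\cosh^{-4}(\xi/\sqrt T),\qquad|\varpi''|\le C\varpi/T.$$

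The symbols $\nabla$, $\operatorname{div}$ and $\Delta$ do not act on $\xi$. Let $w(\tau,\xi,y)$ solve

$$
\begin{aligned}
&\partial_\tau w+\operatorname{div}F(w)=\operatorname{div}(A(w)\nabla w)+\Lambda\Delta w+\partial_\xi^2w,\\
&w|_{\tau=0}=\mathcal T\big(\mathcal K_r*z_0+r\sinh(\xi/\sqrt T)\,g\big),
\end{aligned}\tag{3.2}
$$

where $\mathcal T$ is truncation to $[0,\delta]$. Write $\Gamma=\partial_\xi w$.

**Lemma 3.2.** *For $0\le\tau\le3T$,*

$$\eta|\nabla w|\le2\Gamma,\tag{3.3}$$

$$\iint\varpi(\xi-\xi_0)\,\mathcal K_{T^2}(y-y_0)\,\Gamma\,dy\,d\xi\le C\eta\cosh(\xi_0/\sqrt T)\,\tilde g(y_0),\tag{3.4}$$

$$\iint\varpi\,|w-z|\,dy\,d\xi\le CrJ.\tag{3.5}$$

*Proof.* Inside the truncation in (3.2), the $\xi$-derivative is $\eta\cosh(\xi/\sqrt T)g$. The $y$-gradient is at most $(1+|\sinh(\xi/\sqrt T)|)g$. Thus $w(0)$ is nondecreasing in every direction $(1,\eta p/2)$ with $|p|\le1$. Comparison with translates preserves this property, which proves (3.3).

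Every first derivative $P$ of $w$ solves

$$\partial_\tau P+\operatorname{div}(F'(w)P)=\sum_{i,j}\partial_{ij}(A_{ij}(w)P)+\Lambda\Delta P+\partial_\xi^2P.\tag{3.6}$$

Take $P=\Gamma\ge0$ and move all derivatives onto the weight in (3.4). The time derivative of the left side of (3.4) is then at most $C/T$ times that side. Gronwall's lemma and the bound $\Gamma(0)\le\eta\cosh(\xi/\sqrt T)g$ prove (3.4).

Estimate (3.5) holds at $\tau=0$, since $\|\mathcal K_r*z_0-z_0\|_{L^1}\le CrJ$. Set $W=z-w$ and test its equation with $\varpi\operatorname{sgn}_\nu W$. The terms containing $F(z)-F(w)$ or $A(z)-A(w)$ vanish as $\nu\to0$, by dominated convergence. Diffusion supplies the dissipation

$$\iint\varpi\operatorname{sgn}_\nu'(W)\,\big(c|\nabla W|^2+\Gamma^2\big),$$

because $\partial_\xi W=-\Gamma$. By (3.1) and (3.3), the term involving $\Lambda$ is at most

$$\frac2N\iint\varpi\operatorname{sgn}_\nu'(W)\,\Gamma|\nabla W|.$$

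For large $N$ the dissipation absorbs it. We are left with $\frac{d}{d\tau}\iint\varpi|W|\le\iint\varpi''|W|$, and (3.5) follows. ∎

We next bound the higher derivatives of $w$ pointwise by $\Gamma$, up to a negligible term. Define

$$\zeta=T^{-3/2}\sinh(\xi/\sqrt T)\,\tilde g(y),\qquad\Pi=\Gamma+\partial_\xi\zeta>0.$$

Integrating (3.4) in $y_0$, with $\xi_0=0$, gives

$$\iint\varpi\,\Pi\,dy\,d\xi\le C\eta J.\tag{3.7}$$

**Lemma 3.3.** *For $T\le\tau\le3T$ and all derivatives $\partial^\alpha$ in $(\tau,\xi,y)$ of order at most two,*

$$|\partial^\alpha\Gamma|+\eta|\partial^\alpha\nabla w|\le Cq^{|\alpha|}\Pi,\qquad|\partial_\tau w|+\Gamma+|\nabla w|\le Cq.\tag{3.8}$$

*In particular, $|\partial_\xi\Pi|+|\nabla\Pi|\le\Pi$, so the values of $\Pi$ at points a bounded distance apart in $(\xi,y)$ are comparable.*

*Proof.* Fix a point $X$ in the stated time range. Use the frame moving with velocity $F'(0)$, with the units

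$$\mathsf t=\frac{1+\Lambda}{V^2}\le2T\ \text{ for }\tau,\qquad\sqrt{\mathsf t}\ \text{ for }\xi,\qquad\frac{1+\Lambda}{V}\ \text{ for }y.$$

The function $w/\delta$ then solves an equation with characteristic velocity $(F'(\delta\,\cdot)-F'(0))/V$, diffusion matrix $(A(\delta\,\cdot)+\Lambda I)/(1+\Lambda)$ in $y$, and unit diffusion in $\xi$. By (2.8), these coefficients have bounded derivatives. So $w/\delta$ has as many bounded derivatives as needed on the cylinder $Q_{1/2}$ with top centre $X$. This proves the second bound in (3.8). It also shows that (3.6) has smooth coefficients on $Q_{1/2}$.

In the original variables, $Q_{1/2}$ extends at most $\sqrt T$ in $\xi$ and at most $CT$ in $y$. Hence (3.4) bounds the mean of $\Gamma$ on it by $CT^{2d+3}\partial_\xi\zeta(X)$.

Choose an integer $n$ with $2n\theta\ge2d+3$, and put $h=2N^{-2}$. In the rescaled variables, the formula for the $n$-th backward difference gives, on $Q_{1/N}$,

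$$\Gamma(\tau',\cdot)\le C\max_{1\le j\le n}\Gamma(\tau'-jh,\cdot)+Ch^n\sup_{Q_{1/4}}|\partial_\tau^n\Gamma|.$$

The points in the maximum lie within distance $1/N$ of the axis, at times between $2N^{-2}$ and $(2n+1)N^{-2}$ before $X$. Harnack's inequality bounds the first term by $C\Gamma(X)$. By (2.7) and the choice of $n$, the second term is at most $C\partial_\xi\zeta(X)$. Together with (3.3), this yields

$$\sup_{Q_{1/N}}(\Gamma+\eta|\nabla w|)\le C\Pi(X).$$

Apply (2.7) on $Q_{1/N}$ to $\Gamma$ and to $\nabla w$. In the original variables, each derivative in $\xi$ or $y$ costs a factor of at most $N/\sqrt{\mathsf t}=q$. Each application of $\partial_\tau+F'(0)\cdot\nabla$ costs $q^2$. This proves (3.8). The last assertion follows from (3.1) and the explicit form of $\zeta$. ∎

We now add the first order corrector. As in operator error estimates for linear homogenization [23], we smooth the slow variable. Choose $0\le\rho\in C_c^\infty(\mathbb R^d)$ with $\sum_{m\in\mathbb Z^d}\rho(\cdot+m)=1$. For a pair $h(x,y)$ that is periodic in $y$, set

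$$h^\flat(y)=\int_{\mathbb R^d}\rho(y-x)h(x,y)\,dx.$$

In such two-scale expressions, $x$ is the slow variable, still measured in pore units. With $w$ evaluated at $(\tau,\xi,x)$, define

$$U_1=E'(w)\sum_j\Theta_j(w,y)\,\partial_jw,\qquad\tilde U=(\tilde u,\tilde v)=(E(w)+U_1)^\flat+\zeta .$$

The residual of $\tilde U$ is

$$\mathcal R(\Phi)=\int_{\mathcal M}(\partial_\tau-\partial_\xi^2)\tilde U\;\Phi+a(\tilde U,\Phi).$$

**Lemma 3.4.** *For $T\le\tau\le3T$,*

$$c\Pi\le\partial_\xi\tilde U\le C\Pi,\qquad\int\varpi\,\|\tilde U-E(w)\|\,d\xi\le CJ.\tag{3.9}$$

*For $\Phi\in H^1(\mathcal M)$ with $|\Phi|\le1$,*

$$|\mathcal R(\Phi)|\le\frac CN\Big(\int_{\mathcal M}\Pi|\nabla\Phi|+\int_S\Pi\,|[\Phi]|\Big)+CT^{-3/2}\cosh(\xi/\sqrt T)\,J.\tag{3.10}$$

*Proof.* By (2.5) and (3.8), $|\partial_\xi U_1|\le C\Pi/N$. Also $(E'(w)\Gamma)^\flat+\partial_\xi\zeta$ is comparable to $\Pi$. This proves the first part of (3.9). The second follows from (3.7) and the bound $|\tilde U-E(w)|\le C\Pi/\eta+|\zeta|$.

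**Step 1. Unfolding the test function.** Put

$$\hat\Phi(x,y)=\sum_m\rho(y+m-x)\Phi(y+m).$$

Then

$$\int_{\mathcal M}h^\flat\Phi=\int\langle h\hat\Phi\rangle\,dx,\qquad\nabla h^\flat=((\nabla_x+\nabla_y)h)^\flat,\qquad\widehat{\nabla\Phi}=(\nabla_x+\nabla_y)\hat\Phi,$$

with tangential projections on $S$. For a fixed large $R$, let

$$\mathcal G(x)=\int_{\mathcal M\cap B_R(x)}|\nabla\Phi|+\int_{S\cap B_R(x)}|[\Phi]|.$$

Since $\Omega$ is periodic and connected, its intersection with $x+\operatorname{supp}\rho$ lies in a connected Lipschitz subset of $\Omega\cap B_R(x)$, uniformly in $x$ (see [1]). Use the Poincaré and trace inequalities there, and note that $\hat1=1$. For a suitable constant $c(x)$, we obtain

$$\|\hat\Phi(x,\cdot)-c(x)\|_{W^{1,1}(\mathcal Y)}+\|\nabla_x\hat\Phi(x,\cdot)\|_{L^1(\mathcal Y)}\le C\mathcal G(x).\tag{3.11}$$

By Lemma 3.3, $\int\Pi\mathcal G\,dx$ is at most a constant times the bracket in (3.10).

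**Step 2. Cancellation of the first order terms.** The function $\zeta$ contributes $\int D\nabla\zeta\cdot\nabla\Phi$ to the residual. This is of the required size, since $|\nabla\zeta|\le T^{-3/2}\Pi$. Its other contributions, including the one to the exchange term, are at most

$$C\big(\|\zeta\|+\|\nabla\zeta\|+\|\partial_\xi^2\zeta\|\big).$$

They are covered by the last term of (3.10), so we may now omit $\zeta$.

The flux $b\tilde U-D\nabla\tilde U$ equals $(bE(w)+\mathcal Q_1+\mathcal Q_2)^\flat$, where

$$\mathcal Q_1=E'\sum_j\big(b\Theta_j-D(e_j+\nabla_y\Theta_j)\big)\partial_jw,\qquad\mathcal Q_2=-D\nabla_xU_1 .$$

Taylor's formula gives

$$f(\tilde u)-\tilde v=\Big(\frac{f'}{\vartheta'}\sum_j[\Theta_j]\,\partial_jw\Big)^\flat+\mathcal Q_3,\qquad|\mathcal Q_3(y)|\le C\sup_{B_R(y)}|\nabla w|^2 .$$

By (3.1) and (3.8), both $|\mathcal Q_2|$ and $|\mathcal Q_3|$ are at most $C\Pi/N$.

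Insert these expressions and (3.2) into $\mathcal R$. We have $\langle bE(w)\cdot\nabla_y\hat\Phi\rangle=0$, because $b$ is divergence free and tangent. Integrate the terms $bE(w)\cdot\nabla_x\hat\Phi$ and $\mathcal Q_1\cdot\nabla_x\hat\Phi$ by parts in $x$. The first order terms are then exactly (2.6) with $\Psi=\hat\Phi(x,\cdot)$, multiplied by $\partial_jw$ and summed over $j$. They cancel, leaving

$$\int\langle H\hat\Phi\rangle\,dx-\int_{\mathcal M}\mathcal Q_2^\flat\cdot\nabla\Phi+\kappa\int_S\mathcal Q_3[\Phi],$$

where

$$H=E'\big(\operatorname{div}(A(w)\nabla w)+\Lambda\Delta w\big)-E''\Gamma^2+(\partial_\tau-\partial_\xi^2)U_1+\operatorname{div}_x\mathcal Q_1 .$$

The terms with $\mathcal Q_2$ and $\mathcal Q_3$ satisfy (3.10).

**Step 3. The second order terms.** We have

$$\langle E'\rangle=1,\qquad\langle E''\rangle=0,\qquad\langle U_1\rangle=0,\qquad\langle\mathcal Q_1\rangle=-\tilde A(w)\nabla w.$$

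The antisymmetric part of $\tilde A$ does not contribute to $\operatorname{div}(\tilde A(w)\nabla w)$. Therefore $\langle H\rangle=\Lambda\Delta w$, and

$$H_0=H-\Lambda\Delta w/\langle1\rangle$$

has zero cell integral.

By (3.1) and (3.8), each term of $H_0$ is at most $C\Pi/N$ times one of the functions $1$, $|\nabla_y\Theta|$, $|\nabla_y\partial_z\Theta|$. Hence (2.5) and (3.11) give

$$|\langle H_0\hat\Phi\rangle|=|\langle H_0(\hat\Phi-c(x))\rangle|\le C\Pi\mathcal G/N.$$

For the remaining term, an integration by parts and (3.3) give

$$\Big|\int\Lambda\Delta w\,\langle\hat\Phi\rangle\,dx\Big|\le\int\Lambda|\nabla w|\,\langle|\nabla_x\hat\Phi|\rangle\,dx\le\frac CN\int\Pi\mathcal G\,dx.$$

This proves (3.10). ∎

*Proof of Proposition 3.1.* Let $U=(u,v)=\mathcal S_{\tau-T}E(z(T))$ and $W=U-\tilde U$. The exact solution does not depend on $\xi$, so (3.9) gives

$$|\partial_\xi W|=\partial_\xi\tilde U\ge c\Pi.$$

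Test the equation for $W$ with $\Phi=\operatorname{sgn}_\nu W$, multiply by $\varpi$, and integrate in $\xi$. The convective term vanishes. Diffusion supplies

$$\int\varpi\int_{\mathcal M}\operatorname{sgn}_\nu'(W)\,\big(D\nabla W\cdot\nabla W+|\partial_\xi\tilde U|^2\big)\,d\xi .$$

Since $|\nabla\Phi|=\operatorname{sgn}_\nu'(W)|\nabla W|$, for large $N$ the gradient term in (3.10) is absorbed by the spatial dissipation and half of the $\xi$-dissipation.

We keep the surface part of the other half. For fixed $(\tau,y)$ with $y\in S$, the function $\tilde v$ increases from $-\infty$ to $+\infty$ in $\xi$, because of the term $\zeta$. Let $\xi_*$ be the point where $\tilde v=v$. As $\nu\to0$,

$$\frac12\int\varpi\operatorname{sgn}_\nu'(v-\tilde v)\,|\partial_\xi\tilde v|^2\,d\xi\longrightarrow\varpi(\xi_*)\,\partial_\xi\tilde v(\xi_*)\ge c\,\varpi(\xi_*)\Pi(\xi_*).\tag{3.12}$$

In the same limit, $|[\Phi]|\in\{0,2\}$ for almost every $\xi$. The monotonicity of $f$ gives

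$$\big(f(u)-f(\tilde u)-(v-\tilde v)\big)[\Phi]\ge|v-\tilde v|\,|[\Phi]|.$$

Thus the exchange term and the surface term of (3.10) together contribute at most

$$2\int\varpi\,\big(C\Pi/N-\kappa|v-\tilde v|\big)^+d\xi\tag{3.13}$$

at this point of $S$. By (3.9) and Lemma 3.3,

$$|v-\tilde v(\xi)|\ge c\,\Pi(\xi)\min\{1,|\xi-\xi_*|\}.$$

For large $N$, the integrand in (3.13) therefore vanishes unless $|\xi-\xi_*|\le1$. So (3.13) is at most $C\varpi(\xi_*)\Pi(\xi_*)/N$, and (3.12) absorbs it.

Passing to the limit, with Fatou's lemma for the dissipation, we obtain

$$\frac d{d\tau}\int\varpi\|W\|\,d\xi\le\frac CT\int\varpi\|W\|\,d\xi+CT^{-3/2}J .$$

On the other hand, (2.1), (3.3), (3.5), (3.7) and (3.9) give

$$\int\varpi\,\|\tilde U(\tau)-E(z(\tau))\|\,d\xi\le CrJ,\qquad T\le\tau\le3T.$$

At $\tau=T$, this bounds the initial value in the differential inequality. Gronwall's lemma and the triangle inequality yield $\|U(\tau)-E(z(\tau))\|\le CrJ$. Since $r=T^{5\theta}V\sqrt T$, the proof is complete. ∎

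## 4. Strong convergence, uniformly in time

**Theorem 4.1.** *Let $(u_\varepsilon,v_\varepsilon)$ solve (1.1) and let $\bar u_\varepsilon$ solve (1.2), with nonnegative bounded data. No relation between $\bar b$ and $\bar b^s$ is assumed.*

*(i) Suppose that $u^{in},v^{in}\in BV(\mathbb R^d)$ have compact support. For every $\theta>0$ and all sufficiently small $\varepsilon$,*

$$\sup_{t\ge\varepsilon^2|\log\varepsilon|^2}\mathcal E_\varepsilon(t)\le C\varepsilon^{-\theta}\big(\varepsilon+\sqrt{\lambda\varepsilon}\big).$$

*The constant, and the threshold for $\varepsilon$, depend on the velocities only through their $L^\infty$ bounds.*

*(ii) If only $u^{in}\in L^1(\mathbb R^d)$ and $v^{in}\in BV(\mathbb R^d)$, the same supremum tends to zero as $\varepsilon\to0$.*

*Proof.* At the pore scale,

$$\mathcal E_\varepsilon(\varepsilon^2\tau)=\varepsilon^d\|\mathcal S_\tau U^{in}-E(z(\tau))\|.$$

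(i) We may assume $\theta\le3/4$. Put $\theta'=\theta/15$ and let $T=2^{j-1}T_1$, $j\ge0$. Apply Proposition 3.1 with exponent $\theta'$, with $z_0=z(T)$, and with $\delta,V$ given by Lemma 2.3. By contraction, during the interval $[2T,4T]$ the error exceeds its value at time $2T$ by at most

$$CT^{5\theta'}\,V_T\sqrt T\,\min\{\varepsilon,V_T\}.$$

We have $V_T\sqrt T\le C(1+\sqrt{\lambda/\varepsilon})$ and $V_T\le C(\varepsilon T)^{-1/2}$. The increment is therefore at most

$$C\big(\varepsilon+\sqrt{\lambda\varepsilon}\big)\,T^{5\theta'}\min\{1,(\varepsilon^3T)^{-1/2}\}.$$

These intervals cover $[T_1,\infty)$. Since $5\theta'<1/2$, the sum over $j$ is at most $C\varepsilon^{-15\theta'}(\varepsilon+\sqrt{\lambda\varepsilon})$. Lemma 2.4 bounds the error at time $T_1$, and (i) follows.

(ii) Approximate the data within $\epsilon_0$ in $L^1$ by nonnegative, compactly supported $BV$ data with the same $L^\infty$ bounds. By contraction and (2.1), the two microscopic solutions differ by at most $C\epsilon_0+O(\varepsilon)$ in the norm $\varepsilon^d\|\cdot\|$.

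The two effective solutions $z,z'$ satisfy $\varepsilon^d\|z-z'\|_{L^1}\le C\epsilon_0$. For $\tau\ge1$, their difference solves a linear equation whose coefficients have bounded derivatives. Summing (2.7) over the cells gives $\varepsilon^d\|E(z)-E(z')\|\le C\epsilon_0$ for $\tau\ge2$. Apply (i), let $\varepsilon\to0$, and then let $\epsilon_0\to0$. ∎

**Remark 4.2.** For fixed $\lambda>0$, every exponent below $1/2$ is reached. For $\lambda=O(\varepsilon)$, every exponent below $1$ is reached. We have not proved that the exponent $1/2$ is optimal, nor removed the factor $\varepsilon^{-\theta}$.

**Remark 4.3.** The theorem concerns concentrations of finite total mass. For $\lambda=0$, the results of [3] also cover square integrable data of infinite mass and the convergence of gradients. We do not treat these questions, or isotherms of Freundlich type, for which $f'(0)=\infty$.

## 5. The limit profile for unequal drifts

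Equation (1.2) still contains $\varepsilon$. We now identify its limit for the Langmuir isotherm, with fixed $\lambda>0$ and data as in Theorem 4.1(i). We return to the macroscopic variables, and constants may now depend on $\lambda$.

Let $e=(\bar b-\bar b^s)/\lambda$. By (2.3), $F(z)=b^*(0)z+G(z)e$, where $G(0)=G'(0)=0$, $G''>0$, and

$$\gamma:=G''(0)=\frac{2\alpha\beta\lambda\,|Y^0|\,|\partial\Sigma^0|}{(|Y^0|+\alpha|\partial\Sigma^0|)^3}.$$

Write $x-b^*(0)t/\varepsilon=x_\parallel e+x_\perp$, with $x_\perp\perp e$. Let $A_\perp$ be the restriction of the quadratic form $A(0)$ to $e^\perp$. Define

$$M(x_\perp)=\int_{\mathbb R}z^{in}(x_\parallel e+x_\perp)\,dx_\parallel,\qquad\mathcal N(t,X,x_\perp)=\frac X{\gamma t}\,\mathbf 1_{\{0<X<\sqrt{2\gamma M(x_\perp)t}\}}.$$

The limit equation is

$$\partial_tZ+\frac\gamma2\,\partial_X(Z^2)=\operatorname{div}_\perp(A_\perp\nabla_\perp Z).\tag{5.1}$$

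Equations of this form, with diffusion only in the transverse variables, were studied by Escobedo, Vázquez and Zuazua [15].

**Theorem 5.1.** *There is a unique function $Z$ that is a bounded integrable entropy solution of (5.1) on $[t_0,\infty)$ for every $t_0>0$, and satisfies $\|Z(t)-\mathcal N(t)\|_{L^1}\to0$ as $t\to0$. For every $t>0$,*

$$\lim_{\varepsilon\to0}\Big\|u_\varepsilon(t)-\frac{\sqrt\varepsilon}{|Y^0|+\alpha|\partial\Sigma^0|}\,Z(t,\sqrt\varepsilon\,x_\parallel,x_\perp)\Big\|_{L^1(\Omega_\varepsilon)}=0.$$

*Proof.* We use two published results.

First, entropy solutions of $\partial_tz+\operatorname{div}F_i(z)=\operatorname{div}(A_i(z)\nabla z)$, with $A_i$ symmetric and nonnegative, form an $L^1$ contraction semigroup [9]. For two such equations with common data $z_0\in BV\cap L^\infty$, Chen and Karlsen [8] proved

$$\|z_1(t)-z_2(t)\|_{L^1}\le C\,\mathrm{TV}(z_0)\Big(t\|F_1'-F_2'\|_\infty+\sqrt t\,\|A_1^{1/2}-A_2^{1/2}\|_\infty\Big).\tag{5.2}$$

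The suprema are taken over an interval containing the values of $z_0$.

Second, consider the one-dimensional law $\partial_th+\partial_xG(h)=0$ with nonnegative, bounded, compactly supported data. By Lax's theorem, its entropy solution is asymptotic in $L^1$ to the N-wave of the same mass for the flux $\gamma h^2/2$ (see [11, Chapter XI]).

Define $Z_\varepsilon$ by

$$\vartheta(\bar u_\varepsilon)=\sqrt\varepsilon\,Z_\varepsilon(t,\sqrt\varepsilon\,x_\parallel,x_\perp).$$

This rescaling preserves $L^1$ norms. Lemma 2.3 and $|F''(0)|=\gamma$ give $Z_\varepsilon(t)\le Ct^{-1/2}$.

By (5.2), dropping the diffusion in (1.2) changes $\vartheta(\bar u_\varepsilon(t_0))$ by at most $C\sqrt{t_0}$ in $L^1$, uniformly in $\varepsilon$. Apply the N-wave theorem on each line parallel to $e$, and use dominated convergence in $x_\perp$. This gives

$$\limsup_{\varepsilon\to0}\|Z_\varepsilon(t_0)-\mathcal N(t_0)\|_{L^1}\le C\sqrt{t_0}.\tag{5.3}$$

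The equation for $Z_\varepsilon$ has longitudinal flux $G(\sqrt\varepsilon Z)/\varepsilon$ and diffusion matrix $I_\varepsilon A(\sqrt\varepsilon Z)I_\varepsilon$, where $I_\varepsilon=\operatorname{diag}(\sqrt\varepsilon,1,\dots,1)$. The derivative of this flux and the square root of this matrix converge locally uniformly to those of (5.1).

Let $Z^{t_0}$ solve (5.1) with the bounded data $\mathcal N(t_0)$ at time $t_0$. Approximate these data in $L^1$ by bounded $BV$ functions. Contraction, (5.2) and (5.3) give

$$\limsup_{\varepsilon\to0}\|Z_\varepsilon(t)-Z^{t_0}(t)\|_{L^1}\le C\sqrt{t_0},\qquad t\ge t_0.$$

Since $t_0$ is arbitrary, $Z_\varepsilon(t)$ is Cauchy in $L^1$. Its limit satisfies

$$Z(t)\le Ct^{-1/2},\qquad\|Z(t)-Z^{t_0}(t)\|_{L^1}\le C\sqrt{t_0}.$$

Taking $t=t_0$ gives the initial condition. Letting $t_0\to0$ and using contraction shows that $Z$ is an entropy solution for positive times. Contraction also gives uniqueness.

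Finally, $\bar u_\varepsilon=\vartheta(\bar u_\varepsilon)/\vartheta'(0)+O(\vartheta(\bar u_\varepsilon)^2)$, and the last term is $O(\sqrt{\varepsilon/t})$ in $L^1$. Theorem 4.1 completes the proof. ∎

**Remark 5.2.** At a fixed time, the solute occupies a region of length of order $\varepsilon^{-1/2}$, and its concentration is of order $\varepsilon^{1/2}$. In particular, $u_\varepsilon(t)\to0$ in $L^1_{\mathrm{loc}}$ in every moving frame. For the Langmuir isotherm, equality of the drifts is therefore necessary for the nonzero two-scale limit with drift obtained in [3].
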